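\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\hs}{\mathcal H}
\newcommand{\ks}{\mathcal K}
\newcommand{\js}{\mathcal J}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sums of Finite-Rank Operators]{Finite-Rank Decomposition of Operators and Construction of Fusion Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fusion frames, positive operators, block diagonals, Horn inequalities}

\begin{abstract}
Kornelson and Larson proved that a non-compact positive operator $B$ is a sum of rank-one positive operators with norms $c_i$ whenever $\sum_i c_i=\infty$ and $\sup_i c_i<\|B\|_{ess}$. We replace the numbers $c_i$ by arbitrary positive finite-rank operators $A_i$ with $\|A_i\|\le\|B\|_{ess}$, and give necessary and sufficient conditions for $B$ to be a sum of operators unitarily equivalent to the $A_i$. The conditions are exact unless $B$ is a compact perturbation of a multiple of a projection, where in general they are exact up to the multiplicity of the eigenvalue $\|B\|_{ess}$. For $B=I$ they are exact. This extends Kadison's theorem on diagonals of projections to block diagonals, and determines the weights and dimensions of tight fusion frames with finite-dimensional subspaces in infinite dimensions. Under a divergence condition we also remove the bound on the norms.

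For Hilbert space operators, these results turn sufficient conditions of Bourin and Lee and of Dragan and Kaftal into a characterization.
\end{abstract}
\maketitle

\section*{Introduction}

Kornelson and Larson \cite{KL} studied frames with prescribed norms and frame operator by writing a positive operator $B$ as a sum of rank-one positive operators. Their main result \cite[Theorem 6]{KL} produces such a sum, with norms $c_i$, whenever $\sum_i c_i=\infty$ and $\sup_i c_i<\|B\|_{ess}$. This paper treats summands of higher rank, with all of their eigenvalues prescribed.

Hilbert spaces are separable, over $\F=\mathbb R$ or $\mathbb C$. Operators are bounded, and series of operators converge strongly. We write $(u\otimes v)x=\ip xv u$, and $T_+$ for the positive part of $T$. The eigenvalues of a compact positive operator are $\lambda_1\ge\lambda_2\ge\cdots$, continued by zeros. A scalar is identified with an operator on $\F$, and a vector with a map defined on $\F$. In the expression $B\oplus I$, the identity acts on $\ell^2$.

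Let $A$ be a positive operator on a space $K$. A \textit{copy} of $A$ in $\hs$ is an operator $XX^*$, where $X:K\to\hs$ and $X^*X=A$. Equivalently, it is $VAV^*$ with $V$ a partial isometry whose initial space is the closure of the range of $A$. For finite-rank operators on $\hs$, this is unitary equivalence. Given positive operators $A_i$ on spaces $K_i$, a \textit{packing} of $\{A_i\}$ under $B$ is a sequence of copies $C_i$ of $A_i$ with $\sum_iC_i\le B$. If equality holds, it is a \textit{decomposition of $B$ corresponding to $\{A_i\}$}. When $B$ is invertible and $A_i$ is $c_i$ times a projection of rank $r_i$, such a decomposition is a \textit{fusion frame} with frame operator $B$, weights $\sqrt{c_i}$ and dimensions $r_i$.

We use three standard facts without further comment (compare \cite{AMRS,DK,KaL}).
\begin{itemize}
\item Conjugation by $V$ carries packings and decompositions from $B$ to any copy of $B$. In particular, a copy of a sum is a sum of copies.
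\item If $B=\sum_iX_iX_i^*$ with $X_i^*X_i=A_i$, the \textit{Gram operator} $G=[X_i^*X_j]$ on $\bigoplus_iK_i$ is a copy of $B$ with diagonal blocks $A_i$. Conversely, a positive $G$ with these blocks has the decomposition $\sum_iG^{1/2}E_iG^{1/2}$, where $E_i$ projects onto $K_i$.
\item By Douglas' factorization lemma, the packings under $B$ are the sequences $B^{1/2}U_iU_i^*B^{1/2}$, where $U=[U_1,U_2,\dots]$ is a contraction into the closure of the range of $B$ and $U_i^*BU_i=A_i$.
\end{itemize}

In rank one, the second fact makes the problem one about diagonals, and these are now well understood. Kadison \cite{Kad} settled the case $B=I$, and the theorem of Kornelson and Larson was sharpened in \cite{AMRS}, \cite{KNZ} and \cite{KaL}. M\"uller and Tomilov \cite{MT} found a general sufficient condition of Blaschke type. Bownik and Jasper \cite{BJ1,BJ2} described the diagonals of self-adjoint operators up to a question about the multiplicity of an extreme eigenvalue, known as the kernel problem. They have since solved that problem for compact operators \cite{BJ3}; see also \cite{Zhao}, which addresses the non-compact classes as well. We claim nothing new in rank one.

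Much less is known in higher rank. For matrices the question is Horn's problem \cite{Ful}, which was applied to tight fusion frames in \cite{BLR}. Bercovici, Li and Timotin \cite{BLT} solved it for sums of compact operators with a fixed number of terms. For non-compact $B$, the closest results are the pinching theorems of \cite{Bou} and \cite{MT}, the theorem of Bourin and Lee \cite{BL} for a constant sequence, and its extension by Dragan and Kaftal \cite[Theorem 3.4]{DK}. The last of these gives sufficient conditions, which require a uniform spectral bound on infinitely many $A_i$. To our knowledge no characterization for general sequences has been given, even for $B=I$.

Section \ref{one} collects the matrix results that we need. In Section \ref{two} we prove the main result, Theorem \ref{main}, which gives necessary and sufficient conditions for every non-compact $B$ and all finite-rank $A_i$ with $\|A_i\|\le\|B\|_{ess}$. The answer depends on whether a certain series diverges. If it does, the only obstruction is a count of dimensions. If it converges, Horn's inequalities appear. Theorem \ref{large} removes the bound on the norms in the divergent case. Remark \ref{open} states what is left open.

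\section{Finite Dimensions}\label{one}

We use two known theorems. The first is \cite[Theorem 2]{KL}.

\begin{theorem}\label{KL}
Let $B$ be positive of rank $n$, and let $c_1\ge\dots\ge c_k>0$, where $k\ge n$ and $\sum_ic_i=\tr B$. Then $B$ is a sum of rank-one positive operators with norms $c_1,\dots,c_k$ if and only if $\sum_{i\le l}c_i\le\sum_{i\le l}\lambda_i(B)$ for $1\le l<n$.
\end{theorem}

To a set $J=\{j_1<\dots<j_r\}$ associate the partition $(j_r-r,\dots,j_1-1)$ and its Schur function $s_J$. Subsets $J_0,\dots,J_m$ of $\{1,\dots,N\}$ with a common cardinality $r$, $0\le r\le N$, form a \textit{Horn tuple} if $s_{J_0}$ occurs in $s_{J_1}\cdots s_{J_m}$. The next statement is Horn's theorem together with the interpolation result \cite[Proposition 3.2]{BLT}. It also holds over $\mathbb R$, because Horn's problem has the same answer for real symmetric matrices \cite{Ful}.

\begin{theorem}\label{horn}
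Let $A_1,\dots,A_m$ be positive operators of rank at most $N$, and let $\alpha,\beta\in\mathbb R^N$ be nonincreasing with $\alpha_j\le\beta_j$. There are copies of the $A_i$ in $\F^N$ whose sum $S$ satisfies $\alpha_j\le\lambda_j(S)\le\beta_j$ for $1\le j\le N$ if and only if, for every Horn tuple,
\begin{align}
\sum_{j\in J_0}\alpha_j&\le\sum_{i=1}^m\sum_{j\in J_i}\lambda_j(A_i),\label{H1}\\
\sum_{j\notin J_0}\beta_j&\ge\sum_{i=1}^m\sum_{j\notin J_i}\lambda_j(A_i).\label{H2}
\end{align}
Complements are taken in $\{1,\dots,N\}$.
\end{theorem}

The following lemmas let us put a given vector into a summand without changing the eigenvalues of that summand. The first two hold in any dimension.

\begin{lemma}\label{border}
Let $A$ be self-adjoint on $K$, and let $c\in\mathbb R$ be such that $A-c$ is positive and invertible. Let $g\in K$ and $h=(A-c)^{-1/2}g$. Then
$$\begin{bmatrix}A&g\\ g^*&c+\|h\|^2\end{bmatrix}\quad\text{is unitarily equivalent to}\quad(A+h\otimes h)\oplus c.$$
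\end{lemma}

\begin{proof}
The matrix is $c+Y^*Y$, where $Y=[(A-c)^{1/2},h]$. The operator $YY^*=A-c+h\otimes h$ is invertible and $Y$ has one-dimensional kernel. Hence $Y^*Y$ is unitarily equivalent to $YY^*\oplus0$.
\end{proof}

\begin{lemma}\label{adjoin}
Let $X^*X=A\ge I$, $0<c<1$ and $\E\ge0$. Suppose that $\|\xi\|^2=c+\E$ and $\|X^*\xi\|^2\le(1-c)\E$. Then $XX^*+\xi\otimes\xi$ is the sum of a copy of $A\oplus c$ and a positive operator of trace $\E$.
\end{lemma}

\begin{proof}
Let $Z=[X,\xi]$ and take $g=X^*\xi$ in Lemma \ref{border}, so that $\|h\|^2\le\E$. Then $Z^*Z$ is the matrix of that lemma plus $0\oplus(\E-\|h\|^2)$. Thus $Z^*Z$ is a sum of the stated kind, and so is its copy $ZZ^*$.
\end{proof}

\begin{lemma}\label{absorb}
Let $T$ be self-adjoint on $\ks$, and let $\xi,w,y\in\ks$ with $\ip{T\xi}\xi=0<\ip{Tw}w$. There is a $\delta>0$ with the following property. Let $U$ map a finite-dimensional space into $\ks$, with $\|U^*T\xi\|,\|U^*Tw\|\le\delta$. Suppose that the spectrum of $D=U^*TU$ lies in $[0,\delta]\cup[\frac12,\infty)$ and meets $[0,\delta]$. Then there is a $U'$ such that
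$$U'^*TU'=D,\quad U'U'^*\le UU^*+\xi\otimes\xi+w\otimes w,\quad \|U'^*y\|^2\ge\tfrac14|\ip\xi y|^2.$$
\end{lemma}

\begin{proof}
Changing the sign of $w$, assume that $\operatorname{Re}\ip{T\xi}w\ge0$. Put $\xi_t=(\cos t)\xi+(\sin t)w$, so that $\xi_t\otimes\xi_t\le\xi\otimes\xi+w\otimes w$. Fix $t_0\in(0,\frac\pi2)$ such that $|\ip{\xi_t}y|^2\ge\frac12|\ip\xi y|^2$ on $[0,t_0]$. Since $\ip{T\xi_{t_0}}{\xi_{t_0}}>0$, we can choose $\delta\le\frac18$ with $\delta+16\delta^2<\ip{T\xi_{t_0}}{\xi_{t_0}}$.

Write $D=D_1\oplus D_2$ and $U=[U_1,U_2]$, where $D_1\ge\frac12$ and $0\le D_2\le\delta$. Let $c=\|D_2\|$ and $h_t=(D_1-c)^{-1/2}U_1^*T\xi_t$. Then $\|h_t\|^2\le16\delta^2\le\frac14$. The function $\ip{T\xi_t}{\xi_t}-c-\|h_t\|^2$ is nonpositive at $0$ and positive at $t_0$, so it vanishes at some $t\in[0,t_0]$. Fix this $t$, and put $h=h_t$ and $Z=[U_1,\xi_t]$. By Lemma \ref{border},
$$W^*Z^*TZW=(D_1+h\otimes h)\oplus c$$
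for a unitary $W$. Let $\Gamma=W\big((D_1+h\otimes h)^{-1/2}D_1^{1/2}\oplus1\big)$. Then $\Gamma^*Z^*TZ\Gamma=D_1\oplus c$. Also $\frac12I\le\Gamma\Gamma^*\le I$, because $h\otimes h\le D_1$.

Now choose a hyperplane in the space of $D_2$ on which $\ip{TU_2f}{\xi_t}=0$. By interlacing, the $j$th eigenvalue of the compression of $D_2$ to this hyperplane is at least $\lambda_{j+1}(D_2)$. Scaling its eigenvectors gives a contraction $\Gamma'$ into the hyperplane with $\Gamma'^*D_2\Gamma'=\diag(\lambda_2(D_2),\lambda_3(D_2),\dots)$. Since $Z^*TU_2\Gamma'=0$, the map $U'=[Z\Gamma,U_2\Gamma']$ has $U'^*TU'$ unitarily equivalent to $D$. After composing with a unitary we have $U'^*TU'=D$. Finally,
$$\tfrac12\,\xi_t\otimes\xi_t\le U'U'^*\le UU^*+\xi_t\otimes\xi_t,$$
which gives the two inequalities.
\end{proof}

\section{Infinite Dimensions}\label{two}

By scaling we assume that $\|B\|_{ess}=1$. For a positive operator $A$, let $\kappa(A)$ be the maximum of $\min\{t,1-t\}$ over $t\in\sigma(A)\cap[0,1]$, or $0$ if this set is empty. We abbreviate $\kappa(A_i)$ to $\kappa_i$. For a contraction, $\kappa(A)=\|A-Q\|$, where $Q$ is the spectral projection of $A$ for $(\frac12,1]$. Divergence of $\sum_i\kappa_i$ is the block form of the conditions in \cite{Kad} and \cite{MT}.

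Three definitions are needed for the convergent case. First, a positive operator is a \textit{variant} of $B$ if the two become unitarily equivalent when their eigenspaces for $0$ and $1$ are removed.

Second, suppose that $\sigma_{ess}(B)\subset\{0,1\}$. A \textit{profile} of $B$ is a nonincreasing sequence $\{b_j\}_{j\in\mathbb Z}$, with limit $1$ at $-\infty$ and $0$ at $+\infty$, whose terms in $(0,1)$ are the eigenvalues of $B$ in $(0,1)$ with multiplicity. It is unique up to a shift of the index.

Third, let the $A_i$ be finite-rank positive contractions with $\sum_i\kappa_i<\infty$. Let $q_m$ be the total number of eigenvalues of $A_1,\dots,A_m$ which exceed $\frac12$, and put
$$\eta_m=\sum_{i>m}\kappa_i,\qquad N_m=m+\sum_{i\le m}\rank A_i.$$
We say that $\{A_i\}$ \textit{fits} $B$ if $\sigma_{ess}(B)\subset\{0,1\}$ and $B$ has a profile such that, for every $m$, the inequalities \eqref{H1} and \eqref{H2} hold for $A_1,\dots,A_m$ with $N=N_m$ and
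\begin{equation}\label{window}
\alpha_j=b_{j-q_m}-\eta_m,\qquad\beta_j=\min\{1,\,b_{j-q_m}+\eta_m\}.
\end{equation}
This is an explicit system of inequalities between eigenvalues. Its only unknown is the shift of the profile, which takes the place of the integer in Kadison's theorem.

\begin{theorem}\label{main}
Let $B$ be positive with $\|B\|_{ess}=1$. Let $\{A_i\}_{i=1}^\infty$ be positive finite-rank operators with $\|A_i\|\le1$ and $\sum_i\|A_i\|=\infty$. Put
\begin{gather*}
\tau=\tr(B-I)_+,\qquad p=\rank(B-I)_+,\\
z=\dim\ker(B-I),\qquad z_i=\dim\ker(A_i-I).
\end{gather*}

\noindent\textup{(a)} Suppose that $\sum_i\kappa_i=\infty$ or $\tau=\infty$. Then $B$ has a decomposition corresponding to $\{A_i\}$ if and only if
\begin{equation}\label{count}
p=\infty\qquad\text{or}\qquad\sum_i(z_i-p)_+\le z.
\end{equation}
This part holds for $A_i$ of arbitrary rank.

\smallskip
\noindent\textup{(b)} Suppose that $\sum_i\kappa_i<\infty$ and $\tau<\infty$. Then some variant of $B$ has a decomposition corresponding to $\{A_i\}$ if and only if the following holds:
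\begin{itemize}
\item[$(*)$] either $\tau=0$ and $\{A_i\}$ fits $B$, or $\tau>0$ and there are $s_i\in[0,\frac12]$ with $\sum_is_i=\tau$ such that $A_1,1-s_1,A_2,1-s_2,\dots$ fits $B$.
\end{itemize}
If $1$ is an isolated point of $\sigma(B)$, or if $\tau>0$ and $z=\infty$, then $(*)$ holds if and only if $B$ itself has such a decomposition.
\end{theorem}

\noindent\textit{Note:} The hypothesis $\sum_i\|A_i\|=\infty$ is necessary, since otherwise every sum of copies converges in norm and is compact.

\begin{remark}
If $\sup_i\|A_i\|<1$, then $\sum_i\kappa_i=\infty$ and every $z_i$ is zero, so (a) contains the theorem of Kornelson and Larson. For Hilbert space operators, the conditions of \cite[Theorem 3.4]{DK} say either that $\limsup_i\kappa_i>0$ and every $z_i$ is zero, or that $\tau=\infty$ and $\limsup_i\|A_i\|>0$. Part (a) replaces both upper limits by divergent series, and part (b) determines what happens beyond them.

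If $\sigma_{ess}(B)\not\subset\{0,1\}$, then $(*)$ fails, and the theorem decides the question for $B$ itself. If $B$ has no isolated eigenvalue of finite multiplicity, then $\|A_i\|\le1$ is necessary, and $\sigma_{ess}(B)\subset\{0,1\}$ forces $B$ to be a projection. For such $B$ the theorem therefore decides the question for \textit{every} sequence of positive finite-rank operators.
\end{remark}

\begin{example}
The problem does not reduce to the rank-one problem for the combined list of eigenvalues. Let $A_i$ be $2^{-i}$ times a projection of rank $4^i$. The combined list satisfies the hypotheses of Kornelson and Larson, but every sum of copies of the $A_i$ is compact.

Next let $A_1=\diag(\frac12,\frac12)$ and $A_i=1$ for $i\ge2$. The combined list satisfies Kadison's condition. However, projections with sum at most $I$ are mutually orthogonal, so a decomposition of $I$ would make $A_1$ a projection.

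Finally, there is no decomposition of $I$ corresponding to $\frac12,\frac12,\frac12,1,1,\dots$, by Kadison's theorem. There is one if each number multiplies a projection of rank two, because $\sum_{i=1}^3\frac12(I-e_i\otimes e_i)=I$ on $\F^3$.
\end{example}

The proof of Theorem \ref{main} begins with three lemmas. The splitting in the first is used in \cite{KL}; see also \cite[Lemma 2.1]{DK}. The second is an exhaustion argument of the kind used in \cite{Bou} and \cite{MT}.

\begin{lemma}\label{room}
Let $C$ be positive with $\|C\|_{ess}=1$, and let $P$ be its spectral projection for $[1,\infty)$.

\textup{(i)} $C$ is a direct sum of infinitely many operators of essential norm $1$. If $\rank P=\infty$, or if $\tr(C-I)_+=\infty$, all summands can be given the same property.

\textup{(ii)} $C$ dominates a copy of each positive contraction $D$ with $\ker(D-I)=0$. If $\rank P=\infty$, it dominates a copy of every positive contraction.
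\end{lemma}

\begin{proof}
Since $(C-I)_+$ is compact, the range of $P$ has a basis of eigenvectors. If this basis is infinite, distribute it among infinitely many infinite sets, keeping the traces infinite when required. Otherwise, infinitely many of the intervals $[1-\frac1k,1-\frac1{k+1})$ have nonzero spectral subspaces, and we distribute these. In both cases the rest of the space joins the first summand. This proves (i).

For (ii), the same intervals split $D$ as $\bigoplus_kD_k$ with $\|D_k\|<1$. Place a copy of $D_k$ in the spectral subspace for $(\|D_k\|,\infty)$ of the $k$th summand of $C$, which is infinite-dimensional. If $\rank P=\infty$, place any contraction in the range of $P$.
\end{proof}

\begin{lemma}\label{exhaust}
Let $S\ge0$, let $\mathcal D$ be a dense set of vectors, and let $0<\theta<1$. Let $\mathcal P$ be a nonempty set of sequences $\{C_i\}$ of positive operators, each with remainder $R=S-\sum_iC_i\ge0$. Suppose that for each member, each $m$, and each $y\in\mathcal D$ with $\ip{Ry}y>0$, some member has the same first $m$ terms and a remainder $R'$ with
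$$\ip{R'y}y\le(1-\theta)\ip{Ry}y.$$
Then $S=\sum_iC_i$, where each $C_i$ is the $i$th term of a member of $\mathcal P$.
\end{lemma}

\begin{proof}
Let $\{y_n\}$ run through a countable dense subset of $\mathcal D$, visiting each point infinitely often. Start with any member and $m_0=0$. At stage $n$, apply the hypothesis repeatedly, keeping the first $m_{n-1}$ terms, until $\ip{Ry_n}{y_n}<1/n$. Then choose $m_n>m_{n-1}$ such that $\ip{(S-\sum_{i\le m_n}C_i)y_n}{y_n}<1/n$. Each term is eventually fixed. For the resulting sequence, $S-\sum_iC_i$ is positive and its quadratic form vanishes on a dense set.
\end{proof}

\begin{lemma}\label{batch}
Let $L\perp M$, and let $x\in L$ with $0<\|x\|^2\le\frac12$. Let $C$ be positive on $M$ with $\|C\|_{ess}=1$, and let $\{a_i\}$ be a sequence in $(0,1]$. Assume that either

\textup{(i)} every $a_i<1$ and $\sum_i\min\{a_i,1-a_i\}=\infty$, or

\textup{(ii)} $\sum_ia_i=\infty$ and $\tr(C-I)_+=\infty$.

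\noindent Then there are a finite set $\js$, vectors $\xi_i$ with $\|\xi_i\|^2=a_i$, and an operator $0\le F\le C$ on $M$ such that
$$\sum_{i\in\js}\xi_i\otimes\xi_i=x\otimes x+F.$$
In case \textup{(i)}, the component of $\xi_i$ in $L$ is $t_ix$ with $|t_i|^2\le2(1-a_i)$.
\end{lemma}

\begin{proof}
Let $\rho=\|x\|^2$. Suppose first that the terms $a_i\le\frac12$ have infinite sum. Choose $\js$ among them so that $b=\sum_{\js}a_i-\rho$ lies in $[\frac12,1)$. Take a rank-one $F\le C$ of norm $b$, and apply Theorem \ref{KL} to $x\otimes x+F$.

Otherwise, choose $n+1$ terms greater than $\frac12$ and label them $a_1\ge\dots\ge a_{n+1}$. In case (i) let $\mu_j=1$. In case (ii) let $\mu_j$ be the $j$th largest eigenvalue of $C$. The hypotheses allow a choice with $\sum_{j\le n}(\mu_j-a_j)>1$. Hence there is an $\omega\in(0,1)$ such that the numbers $b_j=a_j+\omega(\mu_j-a_j)$ satisfy
$$\sum_{j\le n}(b_j-a_j)=a_{n+1}-\rho.$$
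They are nonincreasing, and $b_j\ge a_j>\rho$. There is an $F\le C$ with nonzero eigenvalues $b_1,\dots,b_n$: use Lemma \ref{room} in case (i), where $b_j<1$, and the eigenvectors of $C$ in case (ii). Theorem \ref{KL} again applies to $x\otimes x+F$.

Since $\xi_i\otimes\xi_i\le x\otimes x+F$, we have $\xi_i=t_ix+F^{1/2}u_i$ with $|t_i|^2+\|u_i\|^2\le1$. In case (i), $\|F\|\le1$, so $a_i\le\frac12|t_i|^2+1-|t_i|^2$.
\end{proof}

The next proposition turns a packing into a decomposition. It places no restriction on the ranks of the $A_i$.

\begin{proposition}\label{fill}
Let $B=B_0\oplus B_1$, where $\|B_1\|_{ess}=1$ and $\{A_i\}$ has a packing under $B_0$. Then $B$ has a decomposition corresponding to $\{A_i\}$ if either

\textup{(i)} $\sum_i\kappa_i=\infty$, or

\textup{(ii)} every $\|A_i\|\le1$, $\sum_i\|A_i\|=\infty$, and $\tr(B_1-I)_+=\infty$.
\end{proposition}

\begin{proof}
Split the space of $B_1$ as $\bigoplus_{n\ge1}M_n$ by Lemma \ref{room}, keeping the traces infinite in case (ii). Let $L_n$ be the sum of $M_1,\dots,M_n$ and the space of $B_0$. Let $\mathcal P$ consist of the packings under $B$ which are supported in some $L_n$. We verify the hypothesis of Lemma \ref{exhaust} with $S=B$, $\mathcal D=\bigcup_nL_n$ and $\theta=1/(8\|B\|)$.

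Fix $\{C_i\}\in\mathcal P$ and $y\in\mathcal D$ with $r=\ip{Ry}y>0$. Choose $n$ so that $L_n$ contains $y$ and supports the packing. The vector $x=(2\|B\|r)^{-1/2}Ry$ lies in $L_n$, and by the Cauchy--Schwarz inequality
$$x\otimes x\le R|_{L_n},\qquad0<\|x\|^2\le\tfrac12,\qquad|\ip xy|^2=\frac r{2\|B\|}.$$
We will change only finitely many terms, all with $i>m$. We may take $m$ as large as we like.

\smallskip
\noindent\textit{Case (i):} Let $A_i^+$ be the restriction of $A_i$ to its spectral subspace for $[1,\infty)$. There are maps $X_i$ with $X_i^*X_i=A_i^+$ and $X_iX_i^*\le C_i$. The numbers $\E_i=2\|X_i^*x\|^2$ are summable. Hence the set $\Lambda=\{i>m:\E_i<\kappa_i/4\}$ satisfies $\sum_\Lambda\kappa_i=\infty$. For $i\in\Lambda$, choose $c_i\in\sigma(A_i)$ with $\min\{c_i,1-c_i\}=\kappa_i$, and put
$$d_i=c_i+\kappa_i/4,\qquad a_i=d_i+\E_i.$$
Then $\min\{a_i,1-a_i\}\ge\kappa_i/2$. Apply Lemma \ref{batch} to $\{a_i\}_{i\in\Lambda}$ with $L=L_n$ and $C=B|_{M_{n+1}}$. For $i\in\js$,
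$$\|X_i^*\xi_i\|^2=|t_i|^2\E_i/2\le(1-d_i)\E_i.$$
By Lemma \ref{adjoin}, $X_iX_i^*+\xi_i\otimes\xi_i=Y_i+Z_i$, where $Y_i$ is a copy of $A_i^+\oplus d_i$ and $Z_i\ge0$ has trace $\E_i$. Both are supported in $L_{n+1}$.

Let $f_i(t)=d_i$ on $(d_i/2,d_i]$ and $f_i(t)=t$ elsewhere. Then $A_i\le f_i(A_i)\le2A_i$. Since $c_i\in(d_i/2,d_i)$, the number $d_i$ is an eigenvalue of $f_i(A_i)$. Thus
$$f_i(A_i)=A_i^+\oplus d_i\oplus D_i,$$
where $D_i$ is a positive contraction with $\ker(D_i-I)=0$. By Lemma \ref{room}, there are copies $D_i'$ of the $D_i$, $i\in\js$, with sum at most $B|_{M_{n+2}}$. The operator $\tilde C_i=Y_i+D_i'$ is a copy $V_if_i(A_i)V_i^*$. So $C_i'=V_iA_iV_i^*$ is a copy of $A_i$ with $\frac12\tilde C_i\le C_i'\le\tilde C_i$.

Replace $C_i$ by $C_i'$ for $i\in\js$. The new sequence is in $\mathcal P$, because
$$\sum_{\js}C_i'\le\sum_{\js}C_i+x\otimes x+B|_{M_{n+1}}+B|_{M_{n+2}}\le\sum_{\js}C_i+R.$$
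Moreover, $\sum_{\js}\tilde C_i\ge x\otimes x-\sum_{\js}Z_i$. The new remainder therefore satisfies
$$\ip{R'y}y\le r-\frac r{4\|B\|}+\sum_{i>m}\Big(\ip{C_iy}y+\E_i\|y\|^2\Big).$$
For large $m$ this is at most $(1-\theta)r$.

\smallskip
\noindent\textit{Case (ii):} Take $\Lambda=\{i>m:A_i\ne0\}$, $a_i=d_i=\|A_i\|$ and $\E_i=0$. Apply case (ii) of Lemma \ref{batch}, and put $Y_i=\xi_i\otimes\xi_i$ and $Z_i=0$. With $f_i$ as before, $f_i(A_i)=d_i\oplus D_i$ for a positive contraction $D_i$. Since $B|_{M_{n+2}}$ has infinitely many eigenvalues above $1$, Lemma \ref{room} still supplies the $D_i'$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\hs_+$ be the closure of the range of $(B-I)_+$. Suppose that a decomposition exists and $p<\infty$. Take a contraction $U=[U_1,U_2,\dots]$ with $U_i^*BU_i=A_i$. The vectors $f\in\ker(A_i-I)$ with $U_if\perp\hs_+$ form a subspace of dimension at least $(z_i-p)_+$. For such $f$,
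$$\|f\|^2=\ip{BUf}{Uf}\le\|Uf\|^2\le\|f\|^2.$$
Hence $Uf\in\ker(B-I)$ and $U^*Uf=f$. So $U$ maps the orthogonal sum of these subspaces isometrically into $\ker(B-I)$, which gives \eqref{count}.

Conversely, assume \eqref{count}. If $p+z=\infty$, use Lemma \ref{room} to write $B=B_0\oplus B_1$, where both summands have infinite-rank spectral projections for $[1,\infty)$. If $\tau=\infty$, arrange also that $\tr(B_1-I)_+=\infty$. Then $B_0$ dominates a copy of $\bigoplus_iA_i$, and Proposition \ref{fill} applies.

Now let $p+z<\infty$, so that $\sum_i\kappa_i=\infty$. Split the spectral part of $B$ for $[0,1)$ as $B'\oplus B''\oplus B_1$, with three summands of essential norm $1$. Write $A_i=A_i'\oplus P_i\oplus P_i'$, where $A_i'$ does not have $1$ as an eigenvalue, $P_i$ is a projection of rank $(z_i-p)_+$, and $P_i'$ is a projection of rank at most $p$. Pack the $A_i'$ under $B'$ by Lemma \ref{room}, and place the $P_i$ orthogonally in $\ker(B-I)$ by \eqref{count}. By Proposition \ref{fill}, it remains only to pack the $P_i'$ under $B|_{\hs_+}\oplus B''$ when $p\ge1$.

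Choose $0<s\le1$ with $B|_{\hs_+}\ge1+s$. By Lemma \ref{room}, $B|_{\hs_+}\oplus B''$ dominates a copy of the direct sum of $p$ operators equal to
$$\diag(1+s,\,1-s/2,\,1-s/4,\dots).$$
By Theorem \ref{KL}, $\diag(1+2^{1-n}s,1-2^{-n}s)$ is a rank-one projection plus a positive rank-one operator of norm $1+2^{-n}s$. Applying this for $n=1,2,\dots$ shows that the displayed operator dominates an infinite sum of rank-one projections. The direct sum therefore dominates an infinite sum of projections of rank $p$, as required.
\end{proof}

We turn to the convergent case. From now on, each finite-rank $A_i$ is regarded as an operator on its range $K_i$. Estimate \eqref{tight} below is a norm version of the Hilbert--Schmidt estimate in Arveson's treatment of Kadison's theorem \cite{Arv}. We use it to pass to a norm limit of finite solutions, as is done for compact operators in \cite{BLT}.

\begin{proposition}\label{limit}
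Let $\|B\|_{ess}=1$, and let the $A_i$ be finite-rank positive contractions with $\sum_i\|A_i\|=\infty$ and $\sum_i\kappa_i<\infty$. Then $\{A_i\}$ fits $B$ if and only if there is an operator $0\le G\le I$ on $\bigoplus_iK_i$, with diagonal blocks $A_i$, whose spectral part for $(0,1)$ is unitarily equivalent to that of $B$. Every such $G$ has essential norm $1$.
\end{proposition}

\begin{proof}
Let $Q_i$ be the spectral projection of $A_i$ for $(\frac12,1]$, and let $Q=\bigoplus_iQ_i$. Infinitely many $Q_i$ are nonzero, since otherwise $\|A_i\|=\kappa_i$ for large $i$. Thus $q_m\to\infty$.

Let $\mathcal G$ be the set of positive contractions whose $i$th diagonal block is either $A_i$ or $Q_i$, for each $i$. For $G\in\mathcal G$ we have $G^2\le G$. If the $i$th block is $A_i$, this gives
$$E_i(G-Q)^2E_i\le A_i-2A_iQ_i+Q_i=|A_i-Q_i|,$$
and if it is $Q_i$ the left side is zero. Hence $\|(G-Q)E_i(G-Q)\|\le\kappa_i$. Summing over $i>m$, and writing $P_m=E_1+\dots+E_m$, we obtain $\|(G-Q)(I-P_m)\|^2\le\eta_m$. Therefore
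\begin{equation}\label{tight}
\|(G-Q)-P_m(G-Q)P_m\|\le2\sqrt{\eta_m}\qquad(G\in\mathcal G).
\end{equation}
So $\mathcal G$ is totally bounded in norm. Also each $G-Q$ is compact, whence $\|G\|_{ess}=1$ and $\sigma_{ess}(G)\subset\{0,1\}$.

For a positive contraction $G_m$ on $K_1\oplus\dots\oplus K_m$ with blocks $A_1,\dots,A_m$, put $\hat G_m=G_m\oplus Q_{m+1}\oplus Q_{m+2}\oplus\cdots\in\mathcal G$ and
$$\gamma_j^{(m)}=\begin{cases}\lambda_{j+q_m}(G_m),&j>-q_m,\\1,&j\le-q_m.\end{cases}$$
Suppose that, along a subsequence, $\hat G_m\to G$ in norm and $\gamma^{(m)}\to b$ pointwise, where $b$ has limit $1$ at $-\infty$ and $0$ at $+\infty$. We claim that $b$ is a profile of $G$. Let $f$ be continuous with compact support in $(0,1)$. By monotonicity, $f(\gamma_j^{(m)})=0$ outside a fixed finite set of indices $j$ for large $m$. So the operators $f(\hat G_m)$ have bounded rank and converge in norm to $f(G)$. Thus $\tr f(G)=\sum_jf(b_j)$, which proves the claim.

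Now assume that $\{A_i\}$ fits $B$, with profile $b$. For each $m$, Theorem \ref{horn} gives copies of $A_1,\dots,A_m$ whose sum has eigenvalues between the bounds \eqref{window}. Let $G_m$ be their Gram operator. It is a contraction because $\beta_j\le1$. Also $|\gamma_j^{(m)}-b_j|\le\eta_m$ for $-q_m<j\le m$. A subsequence of $\{\hat G_m\}$ converges in norm to a positive contraction $G$ with blocks $A_i$. By the claim, $b$ is a profile of $G$.

Conversely, let $G$ be given, and let $G_m$ be its compression to $K_1\oplus\dots\oplus K_m$. Then $\hat G_m\to G$ by \eqref{tight}. The operator $G_{m+1}$ is the sum of a copy of $G_m$ and a copy of $A_{m+1}$. All but $q_{m+1}-q_m$ eigenvalues of $A_{m+1}$ are at most $\kappa_{m+1}$. Weyl's inequality therefore gives
$$\gamma_j^{(m+1)}\le\gamma_j^{(m)}+\kappa_{m+1}$$
for $j>-q_m$, and this is trivial for the other $j$. Apply the same argument to $I-G$, with $I-Q_i$ in place of $Q_i$. This replaces $\gamma_j^{(m)}$ by $1-\gamma_{1-j}^{(m)}$, and shows that $|\gamma_j^{(m+1)}-\gamma_j^{(m)}|\le\kappa_{m+1}$ for all $j$.

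Hence $\gamma^{(m)}$ converges uniformly to a sequence $b$, with $|\gamma_j^{(m)}-b_j|\le\eta_m$. By the claim, $b$ is a profile of $G$. So $\sigma_{ess}(B)\subset\{0,1\}$ and $b$ is a profile of $B$. Finally, $G_m$ is a sum of copies of $A_1,\dots,A_m$ whose eigenvalues obey the bounds \eqref{window}. Theorem \ref{horn} gives \eqref{H1} and \eqref{H2}.
\end{proof}

When $\tau>0$, the excess of $B$ above $1$ has to be cancelled against an equal deficit below $1$. For diagonals, this principle is due to Bownik and Jasper \cite{BJ1,BJ2}. Lemma \ref{absorb} allows us to carry it out for blocks.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $\tau=0$, the first assertion is Proposition \ref{limit}, applied to Gram operators. If moreover $1$ is isolated in $\sigma(B)$, then it is an eigenvalue of infinite multiplicity of both $B$ and $G$, since both have essential norm $1$. So $G$ is a copy of $B$. Assume from now on that $\tau>0$.

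\smallskip
\noindent\textit{Necessity:} Let $G$ be the Gram operator of a decomposition of a variant of $B$. Let $Y_i$ be the diagonal blocks of $(G-I)_+$, so that $\sum_i\tr Y_i=\tau$. The operator $(I-G)_+=I-G+(G-I)_+$ has blocks $(I-A_i)+Y_i$. Write each $Y_i$ as a finite sum of positive rank-one operators of norm at most $\frac12$. List all these norms as $s_1,s_2,\dots$, adding zeros if necessary. Then $(I-G)_+$ has a decomposition corresponding to $I-A_1,s_1,I-A_2,s_2,\dots$. Let $G'$ be its Gram operator. The positive contraction $I-G'$ has blocks $A_1,1-s_1,A_2,1-s_2,\dots$, and its spectral part for $(0,1)$ is equivalent to that of $B$. Proposition \ref{limit} gives $(*)$.

\smallskip
\noindent\textit{Sufficiency:} We show that $(*)$ yields a decomposition of $B\oplus I$. This will finish the proof, because $B\oplus I$ is a variant of $B$, and is a copy of $B$ when $z=\infty$. The latter holds in particular when $1$ is isolated in $\sigma(B)$.

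Proposition \ref{limit} gives a positive contraction $G_1$ with blocks $A_i$ and $1-s_i$ such that $\tilde B=G_1\oplus B|_{\hs_+}\oplus I$ is a copy of $B\oplus I$. Let $\ks$ be the space of $\tilde B$, and let $T=I-\tilde B$. Call a positive operator $R$ on $\ks$ \textit{balanced} if $R^{1/2}|T|R^{1/2}$ has finite trace, and $R^{1/2}TR^{1/2}$ is nonzero and has trace zero. Let $\mathcal P$ consist of the sequences $\{U_iU_i^*\}$ such that
$$U_i:K_i\to\ks,\qquad U_i^*TU_i=I-A_i,\qquad R=I-\sum_iU_iU_i^*\ \text{ is balanced}.$$
The inclusions $K_i\to\ks$ give a member of $\mathcal P$, because $\sum_is_i=\tau>0$. We verify the hypothesis of Lemma \ref{exhaust} with $S=I$, $\mathcal D=\ks$ and $\theta=1/32$.

Fix a member and a vector $y$ with $r=\ip{Ry}y>0$, and put $v=R^{1/2}y$. Let $\{f_l\}$ be an orthonormal basis of eigenvectors of $R^{1/2}TR^{1/2}$, with eigenvalues $\nu_l$. The positive $\nu_l$ and the negative $\nu_l$ have sums of the same finite, nonzero size. Give weight $1$ to a large finite set of indices and weight $0$ to the others. Then multiply the weights attached to one sign by a factor close to $1$. In this way we obtain finitely supported weights $\omega_l\in[0,1]$ with
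$$\sum_l\omega_l\nu_l=0,\qquad\sum_l\omega_l|\ip v{f_l}|^2\ge r/2.$$
Let $\Omega=\sum_l\omega_lf_l\otimes f_l$. A self-adjoint matrix of trace zero has zero diagonal in some orthonormal basis. Choose such a basis $u_1,\dots,u_n$ for $\Omega^{1/2}R^{1/2}TR^{1/2}\Omega^{1/2}$ on the range of $\Omega$. The vectors $\xi_j=2^{-1/2}R^{1/2}\Omega^{1/2}u_j$ satisfy
$$\ip{T\xi_j}{\xi_j}=0,\qquad\sum_j\xi_j\otimes\xi_j\le R/2,\qquad\sum_j|\ip{\xi_j}y|^2\ge r/4.$$
Choose $l$ with $\nu_l>0$ and put $w=(4n)^{-1/2}R^{1/2}f_l$. Then $\ip{Tw}w>0$ and $n(w\otimes w)\le R/4$.

Since $\sum_iU_iU_i^*\le I$, we have $U_i^*\to0$ strongly. Also $\kappa_i\to0$, and $\|A_i\|>\frac12$ infinitely often. Hence there are distinct indices $i_1,\dots,i_n$, as large as we like, such that Lemma \ref{absorb} applies to $\xi_j$, $w$, $y$ and $U_{i_j}$. Take them greater than $m$ and so large that $\sum_j\|U_{i_j}^*y\|^2\le r/32$. Replace each $U_{i_j}$ by the map given by the lemma. The new remainder satisfies
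$$R'\ge R/4,\qquad\ip{R'y}y\le r+r/32-r/16=(1-\theta)r.$$
The difference $R'-R$ has finite rank, and $\tr T(R'-R)=0$ because every $U_i^*TU_i$ is unchanged. So $R'$ satisfies both trace conditions. Since $R'\ge w\otimes w$, the vector $w$ lies in the range of $R'^{1/2}$, and therefore $R'^{1/2}TR'^{1/2}\ne0$. Thus $R'$ is balanced.

Lemma \ref{exhaust} now gives $U=[U_1,U_2,\dots]$ with $UU^*=I$ and $U_i^*TU_i=I-A_i$. The operator
$$G=I-U^*TU=U^*\tilde BU+(I-U^*U)$$
has blocks $A_i$. It is unitarily equivalent to the direct sum of $\tilde B$ and the identity on $\ker U$, so it is a copy of $B\oplus I$.
\end{proof}

\begin{example}
The multiplicity of the eigenvalue $1$ can matter in part (b). Let $c_i=1-2^{-i}$. Then $B=\diag(c_i)$ has a decomposition corresponding to $\{c_i\}$, but its variant $B\oplus I$ has none. Indeed, if $G$ were the Gram operator, then $I-G$ would be positive with diagonal $\{2^{-i}\}$ and trace $1$. Its nonzero eigenvalues include the numbers $2^{-i}$, so there are no others. Starting from the largest, we see that $I-G$ is diagonal and hence injective. This is impossible for a copy $G$ of $B\oplus I$.
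\end{example}

Proposition \ref{fill} also applies to summands whose norms exceed $\|B\|_{ess}$. The next theorem extends to higher rank the treatment of large norms begun in \cite{AMRS}.

\begin{theorem}\label{large}
Let $B$ be positive with $\|B\|_{ess}=1$, and let the $A_i$ be positive finite-rank operators, of any norms, with $\sum_i\kappa_i=\infty$.

\smallskip
\noindent\textup{(a)} The following are equivalent, and they hold whenever $B$ has a decomposition corresponding to $\{A_i\}$:
\begin{itemize}
\item $B\oplus I$ has a decomposition corresponding to $\{A_i\}$;
\item for every $m$, the inequalities \eqref{H2} hold for $(A_1-I)_+,\dots,(A_m-I)_+$, with $N=N_m$ and $\beta_j=\lambda_j((B-I)_+)$.
\end{itemize}

\noindent\textup{(b)} Suppose that $\|A_i\|<1$ for all $i>m$. Then $B$ has a decomposition corresponding to $\{A_i\}$ if and only if, for some $\E\in(0,1)$, the inequalities \eqref{H2} hold for $A_1,\dots,A_m$ with $N=N_m$. Here $\beta$ lists the $N$ largest eigenvalues of $B$ in $[1,\infty)$, and is completed by terms $1-\E$ if there are fewer than $N$.
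\end{theorem}

\begin{proof}
(a) Put $Y=(B-I)_+$ and $F_i=(A_i-I)_+$. Let $G$ be the Gram operator of a decomposition of $B$ or of $B\oplus I$. Then $(G-I)_+$ is a copy of $Y$. Its $i$th block is positive and dominates $A_i-I$, so by Weyl's monotonicity principle it dominates a copy of $F_i$. Thus $\{F_i\}$ has a packing under $Y$, and Theorem \ref{horn} gives the inequalities.

Conversely, assume the inequalities, and regard $F_i$ as acting on its range. Theorem \ref{horn}, with $\alpha=0$, gives a packing of $F_1,\dots,F_m$ under $Y$ for each $m$. So there are contractions $U^{(m)}$ into $\hs_+$ with $U_i^{(m)*}YU_i^{(m)}=F_i$ for $i\le m$. Extend them by zero, and let $U$ be a weak operator limit of a subsequence. Since $Y$ is compact, $U_i^*YU_i=F_i$ for all $i$. The map
$$V=\begin{bmatrix}U\\(I-U^*U)^{1/2}\end{bmatrix}$$
may be regarded as an isometry into $\hs_+\oplus\ell^2$, and $V_i^*(B\oplus I)V_i=I+F_i$. This packs under $B\oplus I$ the spectral parts of the $A_i$ for $(1,\infty)$. The remaining parts are contractions, and can be packed under a second summand $I$. Apply Proposition \ref{fill} with a third summand $I$ as $B_1$.

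(b) In a decomposition, the sum $S$ of the first $m$ terms has rank at most $N$ and satisfies $S\le B$. By the minimax principle, $\lambda_j(S)\le\beta_j$ for $j\le\min\{N,p+z\}$. For $j>p+z$ we have $\lambda_j(S)<1$, since a subspace on which $\ip{Bx}x\ge\|x\|^2$ has dimension at most $p+z$. Theorem \ref{horn} gives \eqref{H2} for small $\E$.

Conversely, Theorem \ref{horn} gives a sum $S$ of copies of $A_1,\dots,A_m$ with $\lambda_j(S)\le\beta_j$. If $p+z<\infty$, the spectral subspace of $B$ for $(1-\E,1)$ is infinite-dimensional. So in every case $B$ dominates a copy $S'$ of $S$. Since $\|B-S'\|_{ess}=1$, Theorem \ref{main}(a) decomposes $B-S'$ corresponding to $\{A_i\}_{i>m}$.
\end{proof}

\begin{remark}\label{open}
For finite-rank summands, two matters are not settled here. One is which multiplicities of the eigenvalue $1$ actually occur in the remaining cases of Theorem \ref{main}(b) and Theorem \ref{large}(a). This is the higher-rank form of the kernel problem. The other is the case in which $\sum_i\kappa_i<\infty$ and some $\|A_i\|$ exceeds $\|B\|_{ess}$.
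\end{remark}

We end with the consequences of Theorem \ref{main} for fusion frames.

\begin{corollary}\label{fusion}
Let $B$ be positive and invertible on an infinite-dimensional space, with $\|B\|_{ess}=1$. Let $c_i>0$ and $r_i\in\mathbb N$. Consider fusion frames with frame operator $B$, weights $\sqrt{c_i}$ and dimensions $r_i$.

\smallskip
\noindent\textup{(a)} Suppose that $B-I$ is not compact and every $c_i<1$. Such a frame exists if and only if either $\sum_ic_i(1-c_i)=\infty$, or $\sum_ic_i=\tr(B-I)_+=\infty$. The dimensions play no role.

\smallskip
\noindent\textup{(b)} Suppose that $B=I$. Such a frame exists if and only if every $c_i\le1$, $\sum_ic_i=\infty$, and one of the following holds:
\begin{itemize}
\item $\sum_ic_i(1-c_i)=\infty$;
\item this series converges, and there is an integer $k$ such that for every $m$ the operators $A_i=c_iI_{r_i}$, $i\le m$, satisfy \eqref{H1} and \eqref{H2} with $N=N_m$ and the bounds \eqref{window}, where $b_j=1$ for $j\le k$ and $b_j=0$ for $j>k$.
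\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $A_i=c_iI_{r_i}$, noting that $c_i(1-c_i)\le\kappa_i\le2c_i(1-c_i)$. In (a), every $z_i$ is zero, and $(*)$ fails because the essential spectrum of $B$ meets $(0,1)$. In (b), the bound $c_i\le1$ is necessary, $\tau=0$, $z=\infty$, and $1$ is isolated in $\sigma(B)$. The profiles of $I$ are the sequences described.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Antezana, P. Massey, M. Ruiz and D. Stojanoff, \textit{The Schur--Horn theorem for operators and frames with prescribed norms and frame operator}, Illinois J. Math. \textbf{51} (2007), 537--560.

\bibitem{Arv} W. Arveson, \textit{Diagonals of normal operators with finite spectrum}, Proc. Natl. Acad. Sci. USA \textbf{104} (2007), 1152--1158.

\bibitem{BLT} H. Bercovici, W. S. Li and D. Timotin, \textit{The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. \textbf{131} (2009), 1543--1567; arXiv:0709.1088.

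\bibitem{Bou} J.-C. Bourin, \textit{Compressions and pinchings}, J. Operator Theory \textbf{50} (2003), 211--220.

\bibitem{BL} J.-C. Bourin and E.-Y. Lee, \textit{Sums of Murray--von Neumann equivalent operators}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013).

\bibitem{BJ1} M. Bownik and J. Jasper, \textit{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{BJ2} M. Bownik and J. Jasper, \textit{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{BJ3} M. Bownik and J. Jasper, \textit{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{BLR} M. Bownik, K. Luoto and E. Richmond, \textit{A combinatorial characterization of tight fusion frames}, Pacific J. Math. \textbf{275} (2015), 257--294.

\bibitem{DK} C. Dragan and V. Kaftal, \textit{Sums of equivalent sequences of positive operators in von Neumann factors}, Houston J. Math. \textbf{42} (2016); arXiv:1504.03193.

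\bibitem{Ful} W. Fulton, \textit{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{Kad} R. V. Kadison, \textit{The Pythagorean theorem II: the infinite discrete case}, Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 5217--5222.

\bibitem{KaL} V. Kaftal and D. R. Larson, \textit{Admissible sequences for positive operators}, arXiv:1801.04509.

\bibitem{KNZ} V. Kaftal, P. W. Ng and S. Zhang, \textit{Strong sums of projections in von Neumann factors}, J. Funct. Anal. \textbf{257} (2009), 2497--2529.

\bibitem{KL} K. A. Kornelson and D. R. Larson, \textit{Rank-one decomposition of operators and construction of frames}, Contemp. Math. \textbf{345} (2004), 203--214; arXiv:math/0309236.

\bibitem{MT} V. M\"uller and Y. Tomilov, \textit{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 127--152.

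\bibitem{Zhao} G. Zhao, \textit{Stochastic operator algebras: intrinsic cumulant geometry}, Part III, arXiv:2606.29292.

\end{thebibliography}

\end{document}
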